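\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ic}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Joint nonparametric estimation of the division rate and the fragmentation kernel from one stationary size distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cells grow at a known speed, divide at a size-dependent rate $B$, and share their size between two daughters according to a kernel $\kappa$. We ask whether the stationary size distribution determines both $B$ and $\kappa$ when neither is parametric. In general it does not. We prove that it does when $B$ vanishes below an unknown threshold $a$, is smooth above it with an onset $(x-a)^p$, and daughters cannot be arbitrarily small relative to their mother. The stationary equation is then a Wiener--Hopf factorization of the data, and we show that this factorization is globally Lipschitz stable. From $n$ cell sizes, a kernel of Sobolev regularity $\beta$ is estimated at the rate $n^{-\beta/(2\beta+2p+5)}$, without knowledge of $\beta$. A division rate of regularity $\gamma$ is estimated away from the threshold at the rate $n^{-\gamma/(2\gamma+3)}$. Both rates are minimax, and neither improves when the other function is known.
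\end{abstract}

\section{Introduction}

In the population studied here, a cell of size $x$ grows at speed $\tau(x)$ and divides at rate $B(x)$. Its daughters have sizes $zx$ and $(1-z)x$, where the fraction $z$ is drawn from a symmetric distribution $\kappa$ on $(0,1)$. We write $h$ for the density of $\kappa$ when there is one. After a long time, the population grows exponentially and the sizes follow a stationary density $N$. We observe $n$ sizes drawn from $N$, with no ages and no genealogy, and we want to recover both $B$ and $\kappa$.

The two unknowns answer different biological questions. The rate $B$ describes how cells control their size. The kernel $\kappa$ measures the asymmetry of divisions, which has been linked to aging \cite{Stewart}. When cells cannot be tracked, there is no reason for either to be known in advance.

Previous work on size distributions assumes that one of the two is known or parametric; see the survey \cite{DH}. For a known kernel, the recovery of $B$ goes back to Perthame and Zubelli \cite{PZ} and was developed in \cite{DT,BDE}. Doumic, Hoffmann, Reynaud-Bouret and Rivoirard \cite{DHRR} obtained the rate $n^{-\gamma/(2\gamma+3)}$ for equal mitosis. The estimation of the kernel was taken up by Hoang, Pham Ngoc, Rivoirard and Tran \cite{HPRT}, whose article is our starting point. They take $\tau$ and $B$ constant and known, and build a consistent deconvolution estimator of $h$. Their polynomial rate is conditional on a polynomial lower bound for the Mellin transform of $N$. In closely related models this transform decays exponentially and the rates are logarithmic \cite{BP}. For pure fragmentation, Doumic, Escobedo and Tournus \cite{DET18} proved that the self-similar profile determines the kernel together with a power-law rate. They describe this problem as severely ill-posed, and later turned to short-time measurements with a known rate \cite{DET24}.

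We show that one feature of the model changes the picture, namely a minimal size for division. This is a classical modelling assumption \cite{DHT,Heijmans,BGW}. The threshold is not assumed to be known, and newborn cells may be larger than it. We obtain the following results.
\begin{itemize}
\item The density $N$ determines both $B$ and $\kappa$ (Theorem \ref{th:uniq}). This fails without a threshold, with an infinitely flat onset, or with no condition on the kernel near $0$ and $1$ (Proposition \ref{prop:counter}).
\item The inverse map is globally Lipschitz, with a finite loss of derivatives (Theorem \ref{th:stab}).
\item Both functions are estimated at polynomial rates, the kernel adaptively. Smooth functionals of the kernel, such as its variance, are estimated at the rate $n^{-1/2}$ (Theorem \ref{th:upper}).
\item The rates for $B$ and $h$ are minimax, even if the other function is given (Theorem \ref{th:lower}).
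\end{itemize}
To our knowledge, this is the first identification of both functions from a single stationary distribution with no parametric assumption on either.

As in \cite{BDE,HPRT,DET18}, we take a Mellin transform, which turns the stationary equation into a product $L=(1-K)F$. Here $L$ is computed from $N$, $K$ is the transform of the kernel and $F$ is the transform of $BN$. Daughters are smaller than their mother, so $K$ is bounded in a right half-plane. Mothers are larger than the threshold, so $F$ is controlled in a left half-plane. The product is therefore a Wiener--Hopf factorization. Separating such factors by Liouville's theorem is classical \cite{Noble}; see \cite{Kw,DSTW} for recent uniqueness theorems of this kind for random walks. The difficulty here is that $F$ may have zeros, which can be traded between the factors. We show that only finitely many zeros are involved, and that the absence of very small daughters rules out the trade in a stable way.

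Section \ref{sec:model} presents the model. Section \ref{sec:ident} deals with identification and stability, and Section \ref{sec:est} with estimation. The proofs are in the Appendix.

\paragraph{Notation.}
The Fourier transform is $w^*(\xi)=\int e^{\ic\xi v}w(v)\,dv$, convolution is denoted by $\star$, and $\jp{\xi}=1+|\xi|$. The spaces $H^t$ and $C^t$ are the usual Sobolev and H\"older spaces. For real $p\geq0$ we write $p!$ for $\Gamma(p+1)$, and $(x-a)_+^p$ is $0$ when $x<a$.

\section{Stationary model}\label{sec:model}

The growth speed is known. The following assumption, made throughout, covers linear growth $\tau(x)=\alpha$ and exponential growth $\tau(x)=\alpha x$.

\begin{assumption}
The function $\tau$ is positive and $C^\infty$ on $(0,\infty)$, and $\tau(x)/(1+x)$ is bounded. The function $1/\tau$ and each derivative of $\tau$ are bounded by a constant times a power of $x+1/x$.
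\end{assumption}

A \emph{kernel} is a probability measure $\kappa$ on $(0,1)$ that is invariant under $z\mapsto1-z$. For $0<\eps<1/2$, let $\K_\eps$ be the set of kernels supported in $[\eps,1-\eps]$. It contains equal mitosis $\delta_{1/2}$. Set
\[
\G_\kappa f(x)=2\int_0^1 f\Big(\frac xz\Big)\frac{\kappa(dz)}{z}.
\]

\begin{definition}
A \emph{steady state} is a triple $(B,\kappa,N)$, where $B\geq0$ is measurable, $\kappa$ is a kernel and $N$ is a probability density on $(0,\infty)$, with the following properties. The functions $N$ and $f=BN$ have finite moments of all nonnegative orders, $\tau N$ is absolutely continuous on $[0,\infty)$, and for some $\lambda>0$,
\begin{equation}\label{eq:eig}
(\tau N)'+\lambda N=\G_\kappa f-f,\qquad (\tau N)(0)=0.
\end{equation}
\end{definition}

The number $\lambda$ is the Malthus exponent, and $f/\lambda$ is the size density of dividing cells. Integrating \eqref{eq:eig} over $(x,\infty)$ gives
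\begin{equation}\label{eq:tail}
\tau(x)N(x)\leq\int_x^\infty\big(\lambda N+f\big)(y)\,dy.
\end{equation}
It is convenient to express the threshold condition in terms of $f$.

\begin{definition}\label{def:F}
Let $p\geq0$, $J=\lfloor p\rfloor+2$ and $A\geq1$. A function $f\geq0$ belongs to $\F_p(A)$ if there is $a\in[1/A,A]$ such that $f=0$ on $(0,a)$ and
\[
xf(x)=v^p\phi(v)\qquad\text{for } x=ae^v,\ v>0,
\]
where $\phi\in C^J(0,\infty)$ satisfies
\[
\phi(0+)\geq\frac1A,\qquad |\phi(v)|+\sum_{j=1}^Jv^{j-1}|\phi^{(j)}(v)|\leq Ae^{-5v}.
\]
A steady state has a \emph{threshold $a$ of order $p$} if $BN$ has this form for some $A$.
\end{definition}

This condition follows from natural assumptions on $B$ alone.

\begin{proposition}\label{prop:reg}
Let $B(x)=(x-a)_+^p\,b(x)$, where $a>0$, $p\geq0$, and $b$ is positive and $C^\infty$ on $[a,\infty)$ with all its derivatives of polynomial growth. Then every steady state $(B,\kappa,N)$ has the threshold $a$ of order $p$. Moreover $N$ is $C^\infty$ on $(a,\infty)$ and positive on $(z_0a,\infty)$, where $z_0=\inf\operatorname{supp}\kappa$.
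\end{proposition}

If in addition $\kappa\in\K_\eps$ and $xB(x)/\tau(x)\to\infty$, then a steady state exists and is unique, by Doumic and Gabriel \cite[Theorem 1]{DG}. The simplest example is $\tau=\alpha$ with $B$ constant above $a$. This is the model of \cite{HPRT} with a minimal division size. Definition \ref{def:F} also allows $f$ to have compact support, as in models with a maximal size \cite{DHT}.

\section{Identification of the division rate and of the kernel}\label{sec:ident}

\subsection{Mellin transformation}

For a steady state and $\Re s\geq1$, define
\[
K(s)=2\int z^s\kappa(dz),\qquad F(s)=\int x^sf(x)\,dx,\qquad L(s)=\int\big(s\tau(x)x^{s-1}-\lambda x^s\big)N(x)\,dx.
\]
Multiplying \eqref{eq:eig} by $x^s$ and integrating gives
\begin{equation}\label{eq:WH}
L(s)=\big(1-K(s)\big)F(s).
\end{equation}
By symmetry $K(1)=1$, so that
\begin{equation}\label{eq:lambda}
\lambda=\int\tau N\Big/\int xN.
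\end{equation}
Hence $L$ is determined by $N$. For $\Re s\geq2$ we have $|K(s)|\leq K(2)<1$, and $K(2)\leq1-\eps$ when $\kappa\in\K_\eps$.

\subsection{Uniqueness}

\begin{theorem}\label{th:uniq}
Let $(B_1,\kappa_1,N)$ and $(B_2,\kappa_2,N)$ be steady states with the same density $N$, and with thresholds $a_1,a_2$ of orders $p_1,p_2$.
\begin{itemize}
\item[(i)] We have $a_1=a_2$ and $p_1=p_2$, and $(1-K_2)/(1-K_1)$ is a rational function.
\item[(ii)] Assume that $\kappa_i((0,t])=O(t^M)$ as $t\to0$, for every $M$ and $i=1,2$. This holds in particular for kernels in $\K_\eps$. Then $\kappa_1=\kappa_2$, and $B_1=B_2$ almost everywhere on $\{N>0\}$.
\end{itemize}
\end{theorem}

For the rates of Proposition \ref{prop:reg}, $N$ is positive on $[a,\infty)$, so $B$ is determined on the whole half-line. The next result shows that the hypotheses cannot be dropped.

\begin{proposition}\label{prop:counter}
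Let $\tau(x)=x$.
\begin{itemize}
\item[(i)] For any $\kappa_1,\kappa_2\in\K_\eps$ there are steady states $(B_1,\kappa_1,N)$ and $(B_2,\kappa_2,N)$ with the same $N$ and with $B_1,B_2\in C^\infty(0,\infty)$. The two rates can be chosen positive everywhere. They can also be chosen to vanish near $0$.
\item[(ii)] There are two steady states with the same $N$, both with a threshold of order $0$, whose kernels have distinct polynomial densities.
\end{itemize}
\end{proposition}

\subsection{Stability}

A positive continuous function $\omega$ on $\R$ is \emph{$q$-moderate} if $\omega(\xi+\eta)\leq\jp{\eta}^q\omega(\xi)$ for all $\xi,\eta$. These are the temperate weights of H\"ormander \cite[Section 10.1]{Hormander}. For a function $U$ defined on the line $\Re s=2$, set
\[
\|U\|_\omega^2=\int_\R\omega(\xi)^2\,|U(2+\ic\xi)|^2\,d\xi.
\]
From now on $\nu=p+1$. The next theorem concerns arbitrary pairs $(f,\kappa)$, whether or not they come from a steady state.

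\begin{theorem}\label{th:stab}
Let $(f_i,\kappa_i)\in\F_p(A)\times\K_\eps$ and $L_i=(1-K_i)F_i$, for $i=1,2$. For every $q$-moderate weight $\omega$,
\begin{equation}\label{eq:stab}
C^{-1}\|L_1-L_2\|_\omega\leq\|F_1-F_2\|_\omega+\big\|\jp{\xi}^{-\nu}(K_1-K_2)\big\|_\omega\leq C\|L_1-L_2\|_\omega,
\end{equation}
where $C$ depends only on $p$, $A$, $\eps$ and $q$.
\end{theorem}

The two pairs need not be close, and their thresholds may differ. Taking $\omega=\jp{\xi}^t$ gives Lipschitz stability in every Sobolev norm, in the logarithmic scale. Passing from $L$ to the kernel costs $p+1$ derivatives, and passing from $N$ to $L$ costs one more. Passing from $L$ to $f$ costs nothing, as if the kernel were known.

\section{Estimation of the division kernel and of the division rate}\label{sec:est}

\subsection{Estimation procedure and assumptions}

\subsubsection{Observations and parameter sets}

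As in \cite{DHRR,HPRT}, we observe independent variables $X_1,\dots,X_n$ with density $N$. Fix $p$, $A$ and $\eps$. Let $\Theta$ be the set of steady states such that
\[
BN\in\F_p(A),\qquad\kappa\in\K_\eps,\qquad\int x^{4p+12}N(x)\,dx\leq A.
\]
For $\beta>0$, let $\Theta_\beta$ be the subset of $\Theta$ where $\kappa$ has a density with $\|h\|_{H^\beta(\R)}\leq A$. Let $I$ and $I'$ be nondegenerate compact intervals of $(0,\infty)$, with $I$ in the interior of $I'$. For $\gamma\geq J$, let $\Theta'_\gamma$ be the subset of $\Theta$ where
\[
N\geq1/A\text{ on }I',\qquad\|N\|_{C^\gamma(I')}\leq A,\qquad\|B\|_{C^\gamma(I')}\leq A.
\]

\subsubsection{Principle}

In view of \eqref{eq:lambda}, we estimate $\lambda$ and $L$ by
\[
\lambda_n=\frac{\sum_i\tau(X_i)}{\sum_iX_i},\qquad L_n(s)=\frac1n\sum_{i=1}^n\big(s\tau(X_i)X_i^{s-1}-\lambda_nX_i^s\big).
\]
We then factorize $L_n$ by least squares. For a cutoff $T\geq1$ and $r\in\{0,\nu\}$, set
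\[
\omega_{T,r}(\xi)=\jp{\xi}^r\jp{\xi/T}^{-\nu-2}.
\]
These weights are $(2\nu+2)$-moderate for every $T\geq1$.

\begin{definition}
The pair $(\hat f_{T,r},\hat\kappa_{T,r})$ minimizes $\|L_n-(1-K)F\|_{\omega_{T,r}}$ over $\F_p(A)\times\K_\eps$, up to an error $n^{-1/2}$. Its transforms are denoted by $\hat F_{T,r}$ and $\hat K_{T,r}$.
\end{definition}

The functions $(1-K)F$ form a subset of a separable Hilbert space. Taking the first approximate minimizer in a countable dense subset therefore gives a measurable choice. The fit does not require solving \eqref{eq:eig}. By the triangle inequality and Theorem \ref{th:stab}, for every steady state in $\Theta$,
\begin{equation}\label{eq:basic}
\|\hat F_{T,r}-F\|_{\omega_{T,r}}+\big\|\jp{\xi}^{-\nu}(\hat K_{T,r}-K)\big\|_{\omega_{T,r}}\leq C\big(\|L_n-L\|_{\omega_{T,r}}+n^{-1/2}\big).
\end{equation}

\subsubsection{Estimators of $h$ and $B$}

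Let $g(u)=2e^{3u}h(e^u)$, so that $g^*(\xi)=K(2+\ic\xi)$. Define
\[
\hat g_T(u)=\frac1{2\pi}\int_{-T}^T\hat K_{T,\nu}(2+\ic\xi)\,e^{-\ic\xi u}\,d\xi.
\]
The cutoff is selected by the method of Goldenshluger and Lepski \cite{GL}. Let $\mathcal T_n$ be the set of $T\in\{1,2,4,\dots\}$ with $T^{2p+5}\leq n$, and let $\sigma_T=(T^{2p+5}/n)^{1/2}$. Given a constant $\Lambda$, set
\[
\Delta(T)=\max_{T'\in\mathcal T_n,\ T'\geq T}\big(\|\hat g_{T'}-\hat g_T\|_2-2\Lambda\sigma_{T'}\big)_+,\qquad
\hat T=\operatorname*{argmin}_{T\in\mathcal T_n}\big\{\Delta(T)+2\Lambda\sigma_T\big\}.
\]

\begin{definition}
The estimator of the kernel is $\hat h(z)=\hat g_{\hat T}(\log z)/(2z^3)$ on $[\eps,1-\eps]$, and $\hat h=0$ elsewhere.
\end{definition}

For the division rate, let $\rho\in C_c^\infty(-1,1)$ have integral $1$ and vanishing moments of orders $1,\dots,\lceil\gamma\rceil$. Let $\rho_T=T\rho(T\cdot)$ with $T=n^{1/(2\gamma+3)}$, and set
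\[
\check f(x)=\frac1{x^3}\int\rho_T\Big(\log\frac xy\Big)y^2\hat f_{T,0}(y)\,dy,\qquad
\check N(x)=\frac1{nx^3}\sum_{i=1}^n\rho_T\Big(\log\frac x{X_i}\Big)X_i^2.
\]

\begin{definition}
The estimator of the division rate on $I$ is $\hat B=\check f/\max(\check N,1/A)$.
\end{definition}

\subsection{Study of the quadratic risk}

\subsubsection{Upper bounds}

\begin{theorem}\label{th:upper}
There is $\Lambda_0=\Lambda_0(\tau,p,A,\eps)$ such that the following holds for every fixed $\Lambda\geq\Lambda_0$. The constants depend neither on $n$ nor on the steady state.
\begin{itemize}
\item[(i)] For every steady state in $\Theta$ with $h\in L^2$,
\[
\E\|\hat h-h\|_2^2\leq C\min_{T\in\mathcal T_n}\Big\{\int_{|\xi|>T}|g^*(\xi)|^2\,d\xi+\frac{T^{2p+5}}n\Big\}.
\]
In particular, for every $\beta>0$,
\[
\sup_{\Theta_\beta}\E\|\hat h-h\|_2^2\leq C_\beta\,n^{-\frac{2\beta}{2\beta+2p+5}}.
\]
\item[(ii)] For $n$ large enough,
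\[
\sup_{\Theta'_\gamma}\E\|\hat B-B\|_{L^2(I)}^2\leq C\,n^{-\frac{2\gamma}{2\gamma+3}}.
\]
\item[(iii)] For every $\varphi\in C^\infty(0,1)$,
\[
\sup_\Theta\E\Big|\int\varphi\,d\hat\kappa_{1,0}-\int\varphi\,d\kappa\Big|^2\leq\frac{C_\varphi}n.
\]
\end{itemize}
\end{theorem}

Points (ii) and (iii) require no regularity of the kernel. With $\varphi(z)=(z-1/2)^2$, point (iii) says that the asymmetry of divisions is estimated at the parametric rate, although $B$ is an unknown function. When $B$ jumps at the threshold, the squared risk in (i) is of order $n^{-2\beta/(2\beta+5)}$.

\subsubsection{Lower bounds}

\begin{theorem}\label{th:lower}
Fix $\tau$, $p$, $\eps$, $\beta$, $\gamma$, $I$, $I'$ and a kernel $\kappa_0\in\K_\eps$. If $A$ is large enough, the following holds, the infima being taken over all estimators.
\begin{itemize}
\item[(i)] There is a division rate $B_0$ such that
\[
\liminf_{n\to\infty}\ n^{\frac{2\beta}{2\beta+2p+5}}\ \inf_{\tilde h}\ \sup_{\Theta_\beta\cap\{B=B_0\}}\E\|\tilde h-h\|_2^2>0.
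\]
\item[(ii)] We have
\[
\liminf_{n\to\infty}\ n^{\frac{2\gamma}{2\gamma+3}}\ \inf_{\tilde B}\ \sup_{\Theta'_\gamma\cap\{\kappa=\kappa_0\}}\E\|\tilde B-B\|_{L^2(I)}^2>0.
\]
\end{itemize}
\end{theorem}

The rates of Theorem \ref{th:upper}(i) and (ii) are thus minimax, and estimating both functions costs no more, in order of magnitude, than estimating one. The rate $B_0$ constructed for (i) has both a minimal and a maximal division size, as in \cite{DHT}.

\section{Conclusion}

A minimal division size allows a single size distribution to separate the law that triggers division from the law that shares the size. It also makes the problem mildly ill-posed, with a degree set by the onset of the division rate. The decay of the Mellin transform, which is a hypothesis in \cite{HPRT}, is here a consequence of the model.

Several restrictions remain. The growth speed is known, and rates that are positive near $0$, such as the constant rate of \cite{HPRT}, are not covered. The estimators use $p$, $A$ and $\eps$, and $\hat B$ also uses $\gamma$. The least squares problem is not convex, and we have not studied its numerical solution. Finally, the cells are assumed to be sampled independently from the stationary law. Inequality \eqref{eq:basic} is deterministic, so dependence between cells or a finite observation time would enter only through $\|L_n-L\|_\omega$. Bounding this quantity for a branching colony is a natural next step.

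\appendix
\bigskip
\noindent{\LARGE\bf Appendix}
\medskip

\noindent The positive constants $C$ and $c$ may change from line to line. We use the following standard fact. For every real $t$, the map $w\mapsto e^{3u}w(e^u)$ preserves $H^t$ norms up to constants, on functions supported in a fixed compact subset of $(0,\infty)$.

\section{Proof of Proposition \ref{prop:reg} and two lemmas}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
By \eqref{eq:eig}, the function
\[
x\mapsto\tau(x)N(x)\exp\Big(\int_1^x\frac{\lambda+B}{\tau}\Big)
\]
is nondecreasing, and it is strictly increasing on any interval where $\G_\kappa f>0$. So $\{N>0\}$ is a half-line $(x_*,\infty)$. Then $f>0$ on $(\max(a,x_*),\infty)$, hence $\G_\kappa f>0$ on $(z_0\max(a,x_*),\infty)$. It follows that $x_*\leq z_0\max(a,x_*)$. Since $z_0\leq1/2$, we get $x_*\leq z_0a$. In particular $N(a)>0$.

Let $\mathcal S_j$ be the space of $w\in C^j(a,\infty)$ such that
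\[
|w^{(i)}(x)|\leq C_M(x-a)^{-i}x^{-M}\qquad\text{for all }i\leq j\text{ and all }M.
\]
By Leibniz' rule, $\mathcal S_j$ is stable under multiplication by $B$, $\tau'$ and $1/\tau$. It is also stable under $\G_\kappa$. Indeed $x/z-a\geq x-a$, so for $M\geq i+1$,
\[
z^{-1-i}|w^{(i)}(x/z)|\leq C_M(x-a)^{-i}x^{-M}.
\]
By \eqref{eq:tail}, $N\in\mathcal S_0$. If $N\in\mathcal S_j$, then
\[
N'=\tau^{-1}\big(\G_\kappa(BN)-BN-(\lambda+\tau')N\big)\in\mathcal S_j,
\]
and so $N\in\mathcal S_{j+1}$. Thus $N$ and $N'$ belong to every $\mathcal S_j$, and $|N^{(j)}(x)|\leq C(x-a)^{1-j}x^{-M}$ for $j\geq1$. The function
\[
\phi(v)=x\,b(x)N(x)\Big(\frac{x-a}v\Big)^p,\qquad x=ae^v,
\]
therefore satisfies the bounds of Definition \ref{def:F}, with $\phi(0+)=a^{p+1}b(a)N(a)>0$.
\end{proof}

For $f\in\F_p(A)$ with threshold $a$, the transform $F$ is holomorphic in $\{\Re s<5\}$. In this half-plane, set
\[
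V(s)=(6-s)^{\nu}a^{-s}F(s)=(6-s)^\nu\int_0^\infty e^{sv}v^p\phi(v)\,dv.
\]

\begin{lemma}\label{lem:asym}
There are $C$ and $\eta>0$, depending only on $p$ and $A$, such that
\[
|V(s)-p!\,\phi(0+)|\leq C|6-s|^{-\eta}\qquad\text{for }\Re s\leq4.
\]
Hence there is $R=R(p,A)\geq4$ such that, in this half-plane, $|V|\leq C$ everywhere and $|V(s)|\geq1/C$ for $|s|\geq R$.
\end{lemma}

\begin{proof}
Let $w(v)=v^p\big(\phi(v)-\phi(0+)e^{-6v}\big)$. Then $|w^{(j)}(v)|\leq Cv^{p+1-j}e^{-5v}$ for $0\leq j\leq J$, and
\[
V(s)-p!\,\phi(0+)=(6-s)^\nu\int_0^\infty e^{sv}w(v)\,dv.
\]
This is bounded for $|s|\leq2$. For $|s|>2$, split the integral at $1/|s|$ and integrate by parts $J$ times on $(1/|s|,\infty)$. The first piece and the boundary terms are $O(|s|^{-p-2})$. Since $-1\leq p+1-J<0$, the remaining term is at most
\[
C|s|^{-J}\int_{1/|s|}^\infty v^{p+1-J}e^{-v}\,dv\leq C|s|^{-J}\log|s|.
\]
The claim follows with $\eta=(J-p-1)/2$.
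\end{proof}

\begin{lemma}\label{lem:zeros}
There is $D=D(p,A)$ with the following property. For every $f\in\F_p(A)$ there is a monic polynomial $P$ of degree $d\leq D$, with all its roots in $\{|s|\leq R\}$, such that $V/P$ is holomorphic near $\{\Re s\leq2\}$ and
\[
|V(s)/P(s)|\geq D^{-1}|6-s|^{-d}\qquad\text{for }\Re s\leq2.
\]
\end{lemma}

\begin{proof}
Otherwise, for each integer $k$ there is a function $V_k$ for which $D=k$ fails. By Lemma \ref{lem:asym} and Montel's theorem, a subsequence converges locally uniformly on $\{\Re s<4\}$ to a function $V_\infty$ with $|V_\infty(s)|\geq1/C$ for $|s|\geq R$. This limit has finitely many zeros in $\{\Re s\leq3\}$. Choose $\sigma\in(2,3)$ so that none lies on $\{\Re s=\sigma\}$, and let $\Omega=\{\Re s<\sigma,\ |s|<R+1\}$.

For large $k$ in the subsequence, $|V_k|\geq c$ on $\partial\Omega$. By Rouch\'e's theorem, $V_k$ then has a fixed number $d$ of zeros in $\Omega$. Let $P_k$ be the monic polynomial with these zeros, all of which have modulus less than $R$. On $\{\Re s\leq\sigma\}$ we have $|P_k(s)|\leq C|6-s|^d$, and the function $(6-s)^dV_k/P_k$ is holomorphic and has no zeros. Its modulus is bounded below, uniformly in $k$, on $\partial\Omega$ and for $|s|\geq R+1$. The minimum modulus principle extends this bound to $\Omega$. For large $k$, this contradicts the choice of $V_k$.
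\end{proof}

\section{Proofs of Theorem \ref{th:uniq} and Proposition \ref{prop:counter}}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
We may assume $a_1\geq a_2$. The two steady states have the same function $L$. By \eqref{eq:WH}, on the strip $1<\Re s<4$,
\[
\Big(\frac{a_2}{a_1}\Big)^s\frac{1-K_2(s)}{1-K_1(s)}=(6-s)^{p_2-p_1}\frac{V_1(s)}{V_2(s)}.
\]
The left side is holomorphic for $\Re s>1$ and the right side is meromorphic for $\Re s<4$. Together they define a meromorphic function $\Psi$ on $\mathbb C$.

The left side is bounded on $\{\Re s\geq2\}$, and it is bounded away from $0$ on the line $\Re s=2$. By Lemma \ref{lem:asym}, $V_1/V_2$ has a positive limit as $|s|\to\infty$ in $\{\Re s\leq2\}$. Comparing the two sides on the line gives $p_1=p_2$. Then $\Psi$ is bounded outside a disc, so it is rational, and $\Psi(\infty)>0$. As $s\to+\infty$ along the real axis, $K_i(s)\to0$, so $\Psi(s)\sim(a_2/a_1)^s$. Hence $a_1=a_2$, which proves (i).

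Under the assumption of (ii), symmetry gives $\kappa_i([1-t,1))=O(t^M)$. Therefore
\[
K_i(s)=2\int_0^1s(1-t)^{s-1}\kappa_i([1-t,1))\,dt=O(s^{-M})\qquad\text{as }s\to+\infty.
\]
The rational function $\Psi-1=(K_1-K_2)/(1-K_1)$ is thus $O(s^{-M})$ for every $M$, so it is zero. We get $K_1=K_2$, and then $F_1=F_2$. The Mellin transform is injective, so $\kappa_1=\kappa_2$ and $B_1N=B_2N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
For a kernel $\kappa$, set $e_\kappa(t)=2t^{-2}\int_{(0,t)}z\,\kappa(dz)$ on $(0,1)$. By Fubini's theorem,
\[
\int_0^1t^se_\kappa(t)\,dt=\frac{1-K(s)}{s-1}.
\]
Taking $s=0$ shows that $e_\kappa$ is a probability density. Write $f\circledast e$ for the density of the product of two independent variables with densities $f$ and $e$. Let $f$ be a right-continuous probability density with all moments, and let $N=f\circledast e_\kappa$. Then
\[
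x^2N(x)=2\int_0^1z\int_x^{x/z}yf(y)\,dy\ \kappa(dz).
\]
Differentiating gives $(xN)'+N=\G_\kappa f-f$. The same formula shows that $xN(x)\to0$ as $x\to0$, and that $N>0$ wherever $f>0$. So $(f/N,\kappa,N)$ is a steady state with $\lambda=1$, where $0/0=0$.

\smallskip
\noindent(i) Let $w$ be a smooth probability density with all moments. Set $f_1=w\circledast e_{\kappa_2}$ and $f_2=w\circledast e_{\kappa_1}$. The pairs $(f_1,\kappa_1)$ and $(f_2,\kappa_2)$ both give $N=w\circledast e_{\kappa_1}\circledast e_{\kappa_2}$. The functions $f_i$ and $N$ are smooth, because $e_{\kappa_i}$ is bounded and supported in $[\eps,1]$. If $w$ is lognormal, then $B_i=f_i/N$ is smooth and positive. Now let $w$ vanish on $(0,1]$ and be positive on $(1,\infty)$, and let $z_i=\min\operatorname{supp}\kappa_i$. Then $f_1$ is supported in $[z_2,\infty)$, $f_2$ is supported in $[z_1,\infty)$, and $N>0$ on $(z_1z_2,\infty)$. So the $B_i$ are smooth and vanish near $0$.

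\smallskip
\noindent(ii) For $t\in\{3,4\}$, the function $h_t(z)=1+\frac t2(6z^2-6z+1)$ is a symmetric probability density on $(0,1)$. Its transform satisfies
\[
\frac{1-K_t(s)}{s-1}=\frac{R_t(s)}{(s+1)(s+2)(s+3)},\qquad R_t(s)=s^2+(5-t)s+6.
\]
For $v\geq0$, let $w(v)=v^2\exp(-e^v/4)$ and $\phi_t=w''-(5-t)w'+6w$. We have $\phi_t(0)>0$, and we claim that $\phi_t>0$ everywhere. With $k=5-t\in\{1,2\}$, $\varrho=2/v$ and $y=e^v/4$,
\[
\frac{\phi_t}w=\frac{\varrho^2}2-(k+2y)\varrho+y^2+(k-1)y+6.
\]
If $v\leq1$, then $k+2y<3.4$, and the right side exceeds $6-3.4^2/2>0$. If $v>1$, then $\varrho^2/2-k\varrho\geq-2$ and $y^2-2\varrho y\geq-\varrho^2>-4$. This proves the claim.

Let $f_t(x)=\phi_t(\log x)/(6x\int w)$ for $x\geq1$, and $f_t=0$ on $(0,1)$. Since $w(0)=w'(0)=0$, two integrations by parts give
\[
F_t(s)=R_t(s)\,\frac{\int_0^\infty e^{sv}w(v)\,dv}{6\int_0^\infty w(v)\,dv}.
\]
So $f_t$ is a probability density, and it belongs to $\F_0(A)$ for some $A$. The densities $f_3\circledast e_{h_4}$ and $f_4\circledast e_{h_3}$ have the same Mellin transform, hence they are equal.
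\end{proof}

\section{Proof of Theorem \ref{th:stab}}

We use the following inequality twice. Let $\psi$ be a Schwartz function, $\omega$ a $q$-moderate weight, and $w$ a tempered distribution such that $w^*$ is a function of polynomial growth. Since $(\psi w)^*=(2\pi)^{-1}\psi^*\star w^*$, Young's inequality gives
\begin{equation}\label{eq:mult}
\|\omega\,(\psi w)^*\|_2\leq\|\jp{\cdot}^q\psi^*\|_1\,\|\omega\,w^*\|_2.
\end{equation}

\noindent\textit{Step 1: reduction to the kernel.} We have
\begin{equation}\label{eq:diff}
L_1-L_2=(1-K_1)(F_1-F_2)-(K_1-K_2)F_2.
\end{equation}
On the line $\Re s=2$ we know that $\eps\leq|1-K_1|\leq2$, and Lemma \ref{lem:asym} gives $|F_2|\leq C\jp{\xi}^{-\nu}$. The first inequality in \eqref{eq:stab} follows. The second one will follow from \eqref{eq:diff} once we prove
\begin{equation}\label{eq:goal}
\big\|\jp{\xi}^{-\nu}(K_1-K_2)\big\|_\omega\leq C\|L_1-L_2\|_\omega.
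\end{equation}
This inequality is symmetric in the two pairs, so we may assume $a_1\geq a_2$.

\smallskip
\noindent\textit{Step 2: separation of the factors.} Let $P$, of degree $d\leq D$, be the polynomial given by Lemma \ref{lem:zeros} for $f_2$. Let $\tilde F=F_2/P$. Dividing \eqref{eq:diff} by $(1-K_1)\tilde F$ gives, on the line $\Re s=2$,
\begin{equation}\label{eq:sep}
PQ=U_0-U_1,\qquad Q=\frac{K_1-K_2}{1-K_1},\quad U_0=\frac{F_1-F_2}{\tilde F},\quad U_1=\frac{L_1-L_2}{(1-K_1)\tilde F}.
\end{equation}
For $\Re s\leq2$, Lemma \ref{lem:zeros} gives $|a_2^{-s}\tilde F(s)|\geq D^{-1}|6-s|^{-\nu-d}$. In particular,
\begin{equation}\label{eq:U1}
|U_1(2+\ic\xi)|\leq C\jp{\xi}^{\nu+d}\,|(L_1-L_2)(2+\ic\xi)|.
\end{equation}
Let $u_j$ be the tempered distribution with $u_j^*(\xi)=U_j(2+\ic\xi)$.

Since $a_1\geq a_2$, we have $|(a_1/a_2)^s|\leq A^4$ for $\Re s\leq2$. By Lemma \ref{lem:asym}, $|a_2^{-s}(F_1-F_2)(s)|\leq C|6-s|^{-\nu}$ in this half-plane. So $U_0$ is holomorphic near $\{\Re s\leq2\}$ and satisfies $|U_0(s)|\leq C|6-s|^d$ there. Thus $(6-s)^{-d-1}U_0$ belongs to the Hardy space $H^2$ of $\{\Re s<2\}$. By the Paley--Wiener theorem,
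\[
\operatorname{supp}u_0\subset[0,\infty).
\]

Let $g_i$ be the image of the measure $2z^2\kappa_i(dz)$ under $z\mapsto\log z$. It has mass at most $1-\eps$ and is supported in $[\log\eps,-\delta]$, where $\delta=-\log(1-\eps)>0$. Hence
\[
\mu=(g_1-g_2)\star\sum_{j\geq0}g_1^{\star j}
\]
is a finite signed measure supported in $(-\infty,-\delta]$. For every $\theta\geq0$, we have $(e^{\theta v}\mu)^*(\xi)=Q(2+\theta+\ic\xi)$. Equation \eqref{eq:sep} now reads
\begin{equation}\label{eq:ode}
P(2-\partial_v)\,\mu=u_0-u_1.
\end{equation}

\noindent\textit{Step 3: use of the gap between the supports.} Fix a smooth function $\chi$ equal to $1$ on $(-\infty,-\delta/2]$ and to $0$ on $[-\delta/4,\infty)$. Let $\theta=R+1$. Then $\psi(v)=e^{\theta v}\chi(v)$ is a Schwartz function. It vanishes near the support of $u_0$, and it equals $e^{\theta v}$ near the support of $\mu$. Multiplying \eqref{eq:ode} by $\psi$ gives
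\[
P(2+\theta-\partial_v)\big(e^{\theta v}\mu\big)=-\psi u_1,
\]
that is, $(PQ)(2+\theta+\ic\xi)=-(\psi u_1)^*(\xi)$. The roots of $P$ have modulus at most $R$, so $|P(2+\theta+\ic\xi)|\geq c\jp{\xi}^d$. Since $|K_1-K_2|\leq2|Q|$ on the same line,
\[
\jp{\xi}^d\,\big|(K_1-K_2)(2+\theta+\ic\xi)\big|\leq C\,|(\psi u_1)^*(\xi)|.
\]
The weight $\omega\jp{\cdot}^{-\nu-d}$ is $(q+\nu+D)$-moderate. Applying \eqref{eq:mult} with this weight, and then \eqref{eq:U1}, we obtain
\[
\Big\|\omega\jp{\cdot}^{-\nu}\big(e^{\theta v}(g_1-g_2)\big)^*\Big\|_2\leq C\big\|\omega\jp{\cdot}^{-\nu-d}u_1^*\big\|_2\leq C\|L_1-L_2\|_\omega.
\]
Finally, fix $\psi_1\in C_c^\infty(\R)$ equal to $e^{-\theta v}$ on $[\log\eps,-\delta]$. Then $g_1-g_2=\psi_1\cdot e^{\theta v}(g_1-g_2)$, and a second application of \eqref{eq:mult} gives \eqref{eq:goal}. All constants depend only on $p$, $A$, $\eps$ and $q$. \qed

\section{Proof of Theorem \ref{th:upper}}

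We use the Fuk--Nagaev inequality of Einmahl and Li \cite[Section 3]{EL}. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ centered variables in a separable real Hilbert space, and let $v^2=\sup_{\|w\|\leq1}\E(\zeta_1,w)^2$. For $M>2$ and $t>0$,
\begin{equation}\label{eq:FN}
\PP\Big(\Big\|\sum_i\zeta_i\Big\|\geq2\,\E\Big\|\sum_i\zeta_i\Big\|+t\Big)\leq\exp\Big(-\frac{t^2}{3nv^2}\Big)+C_M\,\frac{n\,\E\|\zeta_1\|^M}{t^M}.
\end{equation}

\begin{lemma}\label{lem:noise}
There are constants $C$ and $C_1$ such that, uniformly over $\Theta$,
\begin{gather}
\E\|L_n-L\|_{\omega_{T,r}}^2\leq C\,T^{2r+3}/n\qquad\text{for }T\geq1,\ r\in\{0,\nu\},\label{eq:var}\\
\sum_{T\in\mathcal T_n}\E\big(\|L_n-L\|_{\omega_{T,\nu}}-C_1\sigma_T\big)_+^2\leq C/n.\label{eq:dev}
\end{gather}
\end{lemma}

\begin{proof}
On $(0,\eps/A)$, both $f$ and $\G_\kappa f$ vanish. So $\tau N$ is nonincreasing there, and hence zero. It follows that $X_i\geq\eps/A$, that $\tau(X_i)\leq CX_i$, and that $\lambda,\lambda_n\leq C$. The fourth moments of $N$ and $f$ are bounded, so \eqref{eq:tail} gives
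\begin{equation}\label{eq:sup}
\sup_xx^3\tau(x)^2N(x)\leq C.
\end{equation}
Let $M=2p+6$, so that $\E X_1^{2M}\leq A$. For $s=2+\ic\xi$, write $L_n-L=n^{-1}\sum_i\zeta_i+\mathcal R$, with
\[
\zeta_i(s)=s\big(\tau(X_i)X_i^{s-1}-\E[\tau(X_1)X_1^{s-1}]\big),\qquad
\mathcal R(s)=-\lambda_n\Big(\frac1n\sum_iX_i^s-\E X_1^s\Big)-(\lambda_n-\lambda)\E X_1^s.
\]
We have $|\lambda_n-\lambda|\leq C|n^{-1}\sum_i(\tau(X_i)-\lambda X_i)|$, and the terms of this sum are centered by \eqref{eq:lambda}. Rosenthal's inequality then gives $\sup_\xi\E|\mathcal R(s)|^M\leq Cn^{-M/2}$.

Write $\omega=\omega_{T,r}$. Since $\jp{\xi}\leq T\jp{\xi/T}$,
\[
\int\omega^2\leq CT^{2r+1},\qquad\int\jp{\xi}^2\omega^2\leq CT^{2r+3},\qquad\sup_\xi\jp{\xi}^2\omega^2\leq T^{2r+2}.
\]
Using Jensen's inequality for $\mathcal R$, we get
\begin{equation}\label{eq:moments}
\E\|\mathcal R\|_\omega^M\leq C\Big(\frac{T^{2r+1}}n\Big)^{M/2},\qquad\E\|\zeta_1\|_\omega^M\leq C\,T^{M(2r+3)/2}.
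\end{equation}
These bounds and the independence of the $\zeta_i$ give \eqref{eq:var}.

Now let $r=\nu$ and $\|w\|_\omega\leq1$. The scalar product of $s\mapsto s\tau(X_1)X_1^{s-1}$ with $w$ is $X_1\tau(X_1)\Phi(\log X_1)$, where $\Phi(u)=\int e^{\ic\xi u}s\,\omega^2\,\overline{w}\,d\xi$. By \eqref{eq:sup} and Plancherel's theorem, its second moment is at most $C\|\Phi\|_2^2\leq CT^{2\nu+2}$. So $v^2\leq CT^{2\nu+2}$.

Recall that $\sigma_T^2=T^{2\nu+3}/n$. For $y\geq1$, apply \eqref{eq:FN} with $t=ny\sigma_T$, and apply Markov's inequality to $\|\mathcal R\|_\omega^M$. By \eqref{eq:moments}, there is a constant $C_2$ such that
\begin{align*}
\PP\big(\|L_n-L\|_\omega\geq(C_2+2y)\sigma_T\big)&\leq e^{-cy^2T}+Cy^{-M}\big(n^{1-M/2}+T^{-M}\big)\\
&\leq Cy^{-M}\big(n^{-2}+T^{-M}\big).
\end{align*}
Take $C_1=C_2+2$ and integrate in $y$. The term of index $T$ in \eqref{eq:dev} is then at most
\[
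C\sigma_T^2\big(n^{-2}+T^{-M}\big)=C\Big(\frac{\sigma_T^2}{n^2}+\frac1{nT}\Big).
\]
Since $\sum_{T\in\mathcal T_n}\sigma_T^2\leq2$, summing over $\mathcal T_n$ gives \eqref{eq:dev}.
\end{proof}

\begin{proof}[Proof of (i)]
Let $g_T$ be the function with Fourier transform $g^*\mathbf 1_{[-T,T]}$. By Plancherel's theorem and \eqref{eq:basic},
\[
\|\hat g_T-g_T\|_2\leq C_0\big(\|L_n-L\|_{\omega_{T,\nu}}+\sigma_T\big).
\]
Let $\Lambda_0=C_0(C_1+1)$ and $Z=\max_{T\in\mathcal T_n}(\|\hat g_T-g_T\|_2-\Lambda\sigma_T)_+$. By \eqref{eq:dev}, $\E Z^2\leq C/n$.

For $T'\geq T$ we have $\|g_{T'}-g_T\|_2\leq\|g-g_T\|_2$ and $\sigma_T\leq\sigma_{T'}$. Hence $\Delta(T)\leq\|g-g_T\|_2+2Z$. For any $T\in\mathcal T_n$, the definitions of $\Delta$ and $\hat T$ give
\[
\|\hat g_{\hat T}-\hat g_T\|_2\leq\Delta(T)+2\Lambda\sigma_{\hat T}+\Delta(\hat T)+2\Lambda\sigma_T\leq2\Delta(T)+4\Lambda\sigma_T.
\]
Therefore
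\[
\|\hat g_{\hat T}-g\|_2\leq3\|g-g_T\|_2+5\Lambda\sigma_T+5Z.
\]
Since $\|\hat h-h\|_2\leq C\|\hat g_{\hat T}-g\|_2$, the oracle inequality follows. On $\Theta_\beta$ we have $\|g\|_{H^\beta}\leq C$, so the bias term is at most $CT^{-2\beta}$. It remains to take $T\in\mathcal T_n$ of order $n^{1/(2\beta+2p+5)}$.
\end{proof}

\begin{proof}[Proof of (ii)]
In the variable $u=\log x$, the function $x^3\check f(x)$ has Fourier transform $\rho^*(\xi/T)\hat F_{T,0}(2+\ic\xi)$, and $|\rho^*(\xi/T)|\leq C\omega_{T,0}(\xi)$. By \eqref{eq:basic} and \eqref{eq:var}, its mean squared $L^2$ distance to $\rho_T\star(e^{3u}f(e^u))$ is at most $CT^3/n$. The function $f=BN$ is bounded in $C^\gamma(I')$ and $\rho$ has compact support. For large $T$, Taylor's formula therefore bounds the bias on $I$ by $CT^{-\gamma}$. The estimator $\check N$ has the same bias bound, and its integrated variance on $I$ is at most $CT/n$. Hence
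\[
\E\|\check f-f\|_{L^2(I)}^2+\E\|\check N-N\|_{L^2(I)}^2\leq C\big(T^{-2\gamma}+T^3/n\big).
\]
On $I$ we have $N\geq1/A$ and $B\leq A$, so $|\hat B-B|\leq A|\check f-f|+A^2|\check N-N|$. The choice of $T$ gives the result.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $\psi\in C_c^\infty(\R)$ equal to $e^{-2u}\varphi(e^u)/2$ on $[\log\eps,\log(1-\eps)]$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Big|\int\varphi\,d(\hat\kappa_{1,0}-\kappa)\Big|\leq\big\|\jp{\cdot}^{2\nu+2}\psi^*\big\|_2\,\big\|\jp{\xi}^{-\nu}(\hat K_{1,0}-K)\big\|_{\omega_{1,0}}.
\]
We conclude by \eqref{eq:basic} and \eqref{eq:var} with $T=1$.
\end{proof}

\section{Proof of Theorem \ref{th:lower}}

\noindent\textit{Step 1: reduction.} For $m\geq8$, the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsybakov} provides a subset of $\{0,1\}^m$ that contains $0$ and at least $2^{m/8}$ other points, with pairwise Hamming distances at least $m/8$. Suppose that this set indexes steady states with densities $N_w$, that the functions to be estimated are pairwise at distance at least $\psi_n$, and that
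\begin{equation}\label{eq:chi}
n\int\frac{(N_w-N_0)^2}{N_0}\leq\frac m{100}.
\end{equation}
The left side bounds the Kullback divergence between the samples. By \cite[Theorem 2.5]{Tsybakov}, the minimax squared risk is then at least $c\psi_n^2$.

\smallskip
\noindent\textit{Step 2: perturbing a steady state.} For $\lambda\geq0$, let $W_\lambda(x)=\exp(\lambda\int_1^xdy/\tau(y))$. Let $\varrho$ be a bounded function supported in a compact interval $S\subset(0,\infty)$, with $\int\varrho=\int W_\lambda\varrho=0$ for some $\lambda>0$. Set
\[
Y_\varrho(x)=\frac1{\tau(x)W_\lambda(x)}\int_0^xW_\lambda\varrho.
\]
Then $Y_\varrho$ is supported in $S$ and solves $(\tau Y_\varrho)'+\lambda Y_\varrho=\varrho$, so that $\int Y_\varrho=0$. Moreover,
\begin{equation}\label{eq:Y}
\|Y_\varrho\|_\infty\leq C\|\varrho\|_1,\qquad\|Y_\varrho\|_{C^\gamma}\leq C\|\varrho\|_{C^\gamma},\qquad\|Y_\varrho\|_2\leq C\|\varrho\|_{H^{-1}}.
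\end{equation}
The last bound follows from an integration by parts, because the primitive of $\varrho$ is supported in $S$ and has $L^2$ norm at most $C\|\varrho\|_{H^{-1}}$.

\smallskip
\noindent\textit{Step 3: the perturbations.} Fix an integer $M\geq p+2$ and two real orthonormal functions $\varphi_1,\varphi_2$, each of which is the $M$-th derivative of a function in $C_c^\infty(0,1)$. Let $I_0$ be a compact interval and $\mathfrak l$ a real linear form on $C_c^\infty(I_0)$. Cut $I_0$ into $m$ intervals $[x_j,x_j+\ell]$. For each $j$, choose a unit vector $(c_1,c_2)$ such that
\[
\phi_j(x)=(c_1\varphi_1+c_2\varphi_2)\big((x-x_j)/\ell\big)\quad\text{satisfies}\quad\mathfrak l(\phi_j)=0.
\]
For $w\in\{0,1\}^m$, let $\phi_w=\sum_jw_j\phi_j$. Then $\int\phi_w=0$ and $\mathfrak l(\phi_w)=0$, and $\|\phi_w-\phi_{w'}\|_2\geq c$ for distinct points of the set of Step 1. Also
\begin{equation}\label{eq:bumps}
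\|\phi_w\|_{H^t}\leq C\ell^{-t}\quad(t\geq-M),\qquad\|\phi_w\|_{C^t}\leq C\ell^{-t}\quad(t\geq0).
\end{equation}
These bounds hold by scaling for integer $t$, and by interpolation in general. Below, $\eta>0$ is a small constant and $n$ is large.

\smallskip
\noindent\textit{Step 4: proof of (i).} Let $h_0$ be a smooth symmetric density that is positive exactly on $(\eps,1-\eps)$. Fix $\bar x\in(1,1/(1-\eps))$. Let $f_0(x)=(x-1)_+^p\chi(x)$, where $\chi$ is smooth on $[1,\infty)$, positive on $[1,\bar x)$ and zero on $[\bar x,\infty)$. The function $\G_{h_0}f_0$ is positive exactly on $(\eps,(1-\eps)\bar x)$, and $(1-\eps)\bar x<1$. The integral $\int W_\lambda(\G_{h_0}f_0-f_0)$ is therefore positive at $\lambda=0$ and negative for large $\lambda$. Fix $\lambda>0$ at which it vanishes, and set
\[
N_0(x)=\frac1{\tau(x)W_\lambda(x)}\int_0^xW_\lambda\,(\G_{h_0}f_0-f_0).
\]
This function is continuous, positive on $(\eps,\bar x)$ and zero elsewhere. Multiply $\chi$ by a constant so that $\int N_0=1$, and let $B_0=f_0/N_0$, with $0/0=0$. Then $(B_0,h_0,N_0)$ is a steady state, and it belongs to $\Theta_\beta$ for large $A$.

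Fix $\eps'\in(\eps,1/2)$, and write $\phi^{\rm sym}(z)=\phi(z)+\phi(1-z)$. Apply Step 3 with $I_0=[\eps',1/2]$ and $\mathfrak l(\phi)=\int W_\lambda\,\G_{\phi^{\rm sym}}f_0$, where $\G$ is extended linearly to signed densities. Set
\[
h_w=h_0+\eta\ell^\beta\phi_w^{\rm sym},\qquad\varrho_w=\G_{h_w}f_0-\G_{h_0}f_0,\qquad N_w=N_0+Y_{\varrho_w}.
\]
We have $\int\varrho_w=\int W_\lambda\varrho_w=0$. The function $\varrho_w$ is supported in $S=[\eps',(1-\eps')\bar x]$, where $N_0\geq c$ and $B_0=0$. By \eqref{eq:Y} and \eqref{eq:bumps}, $h_w$ and $N_w$ are probability densities. Since $B_0N_w=f_0$, each $(B_0,h_w,N_w)$ is a steady state with the same rate $B_0$, and it belongs to $\Theta_\beta$ for large $A$.

The Mellin transform of $\varrho_w$ is $(K_w-K_0)F_0$, and $|F_0(2+\ic\xi)|\leq C\jp{\xi}^{-p-1}$ by Lemma \ref{lem:asym}. Hence
\[
\|N_w-N_0\|_2\leq C\|\varrho_w\|_{H^{-1}}\leq C\|h_w-h_0\|_{H^{-p-2}}\leq C\eta\,\ell^{\beta+p+2}.
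\]
With $m=\lceil n^{1/(2\beta+2p+5)}\rceil$, condition \eqref{eq:chi} holds for small $\eta$. The kernels $h_w$ are pairwise at distance at least $c\eta\ell^\beta$, which proves (i).

\smallskip
\noindent\textit{Step 5: proof of (ii).} Fix $a<\min I'$, and now let $B_0(x)=x(x-a)_+^p$. By \cite{DG} there is a steady state $(B_0,\kappa_0,N_0)$, with exponent $\lambda$. By Proposition \ref{prop:reg}, it belongs to $\Theta'_\gamma$ for large $A$. Moreover $f_0=B_0N_0\geq c$ on $I$, and $N_0\geq c$ on $S=[z_0\min I,\max I]$, where $z_0=\min\operatorname{supp}\kappa_0$.

Apply Step 3 with $I_0=I$ and $\mathfrak l(\phi)=\int W_\lambda(\G_{\kappa_0}\phi-\phi)$. Set
\[
f_w=f_0+\eta\ell^\gamma\phi_w,\qquad\varrho_w=\eta\ell^\gamma(\G_{\kappa_0}\phi_w-\phi_w),\qquad N_w=N_0+Y_{\varrho_w},\qquad B_w=f_w/N_w.
\]
The function $\varrho_w$ is supported in $S$, and $\int\varrho_w=\int W_\lambda\varrho_w=0$. Since $\kappa_0\in\K_\eps$, the operator $\G_{\kappa_0}$ is bounded on $C^\gamma$ and on $H^{-1}$. By \eqref{eq:Y} and \eqref{eq:bumps},
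\[
\|f_w-f_0\|_{C^\gamma}+\|N_w-N_0\|_{C^\gamma}\leq C\eta,\qquad\|N_w-N_0\|_2\leq C\eta\,\ell^{\gamma+1}.
\]
As $\gamma\geq J$, the triples $(B_w,\kappa_0,N_w)$ are steady states in $\Theta'_\gamma$, for small $\eta$ and large $A$. With $m=\lceil n^{1/(2\gamma+3)}\rceil$, condition \eqref{eq:chi} holds for small $\eta$. Finally, the identity $f_w-f_{w'}=(B_w-B_{w'})N_w+B_{w'}(N_w-N_{w'})$ gives
\[
\|B_w-B_{w'}\|_{L^2(I)}\geq c\eta\ell^\gamma-C\eta\ell^{\gamma+1}\geq\frac c2\,\eta\ell^\gamma.
\]
Step 1 concludes the proof. \qed

\end{document}
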